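\documentclass[10pt,oneside,reqno]{amsart}

\usepackage[a4paper,left=30mm,right=30mm,top=25mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
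\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rk}{\operatorname{rk}}

\title{Closed points on rationally connected threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective rationally connected threefold over a
field of characteristic zero. We prove that $X$ has a closed point of
degree at most $16$. As a consequence, we determine all possible values
of the index of $X$: they are $1,2,3,4,6,8$ and $12$. In particular,
the bound $24$ given by the Riemann--Roch theorem is never attained,
although it is sharp at each prime.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $k$ is an arbitrary field of characteristic zero.
Varieties are geometrically integral, and a variety is called
rationally connected if it becomes so over $\bar k$. Two numbers
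measure how far a smooth projective variety $X$ is from having a
rational point. One is the least degree $\delta(X)$ of a closed point
of $X$. The other is the \emph{index} $\ind(X)$, the greatest common
divisor of the degrees of all closed points. Both are birational
invariants.

For rationally connected varieties of dimension at most two, their
possible values are classical. A conic has a point of degree at most
two. A geometrically rational surface has a point of degree at most
six, and its index is $1,2,3,4$ or $6$. The value $6$ occurs for del
Pezzo surfaces of degree six, see \cite{AB}. In any dimension, the
index is controlled by the denominator of the Todd class.

\begin{theorem}[{see \cite{ELW} and \cite[Section~4]{KolELW}}]
\label{thm-todd}
Let $X$ be a smooth projective variety of dimension $n$. Then
$\ind(X)$ divides
\[
 \chi(X,\OO_X)\cdot\prod_{p\text{ prime}}p^{\lfloor n/(p-1)\rfloor}.
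\]
\end{theorem}

A rationally connected threefold has $\chi(X,\OO_X)=1$, so its index
divides $24$. Explicitly, $c_1(X)c_2(X)$ is the class of a zero-cycle
of degree $24$. Neither prime power in $24$ can be lowered: a product
of three conics can have index $8$, and the product of $\PP^1$ with a
Severi--Brauer surface can have index $3$. The remaining problem is to
decide which $2$-parts and $3$-parts occur together. Our first result
settles it.

\begin{theorem}
\label{thm-index}
A positive integer is the index of a smooth projective rationally
connected threefold over some field of characteristic zero if and only
if it belongs to
\[
 \{1,2,3,4,6,8,12\}.
\]
\end{theorem}

The Riemann--Roch theorem does not provide an effective zero-cycle,
and so it gives no bound for $\delta(X)$. Koll\'ar observed that
$\delta(X)$ is nevertheless bounded by an absolute constant for
rationally connected threefolds \cite[Section~4.6]{KolLow}. Following
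him, we write $D(3)$ for this constant, and we take it as small as
possible. The analogous statement in every dimension follows from the
boundedness of terminal Fano varieties, see
\cite[Section~4]{Pieropan}. These arguments do not give a numerical
value, and we are not aware of one in the literature. We deduce
Theorem~\ref{thm-index} from the following bound.

\begin{theorem}
\label{thm-degree}
Every proper rationally connected threefold over a field of
characteristic zero has a closed point of degree at most $16$.
\end{theorem}

The two theorems give
\[
 12\leq D(3)\leq16.
\]
We do not determine the exact value of $D(3)$. Over function fields,
Theorem~\ref{thm-degree} takes the following form.

\begin{corollary}
\label{cor-multisection}
Let $f\colon X\to B$ be a proper surjective morphism of complex
varieties whose general fiber is a rationally connected threefold.
Then there is a subvariety of $X$ that maps onto $B$ generically
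finitely, with degree at most $16$.
\end{corollary}

The closest earlier work is the study of smooth Fano threefolds over
non-closed fields by Kuznetsov and Prokhorov \cite{KP1,KP2}. For
smooth threefolds we use the same tools as they do, namely Brauer
classes of line bundles and of Mukai bundles, and Hilbert schemes of
conics. We also rely on Prokhorov's classification \cite{ProkhorovII}.
Counting the points of an orbit against the basket of singularities is
a familiar step in the theory of finite group actions, see
\cite{ProkhorovSimple,Loginov}. We apply it to Galois orbits.

One difficulty is that a rational singular point need not lift to a
rational point of a resolution. For a terminal threefold, lifting
multiplies the degree by at most two, and we have to compensate for
this factor. At a non-Gorenstein point this is done by the basket. For
most Gorenstein Fano threefolds of large degree it is done by a better
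bound on a smoothing. For divisors of multidegree $(1,1,1,1)$ in forms
of $(\PP^1)^4$ it is done by ramification in a smoothing with regular
total space.

\textbf{Organization of the paper.}
In Section~\ref{sec-preliminaries} we explain how closed points are
produced from vector bundles and from terminal singularities, and we
reduce Theorem~\ref{thm-degree} to terminal Fano threefolds of Picard
number one. The Gorenstein ones are treated in
Section~\ref{sec-gorenstein}, and the others in
Section~\ref{sec-nongorenstein}. Section~\ref{sec-examples} contains
the examples needed for Theorem~\ref{thm-index}. The proofs are
assembled in Section~\ref{sec-proofs}.

\section{Preliminaries}
\label{sec-preliminaries}

Our terminology for singularities and the minimal model program
follows \cite{KM}. For a variety $X$, we write $\bar X$ for its base
change to an algebraic closure of its ground field. Thus $\rho(X)$ is
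the Picard number over the ground field and $\rho(\bar X)$ is the
geometric Picard number.

\subsection{Specialization of closed points}

We use the Lang--Nishimura lemma in the following form.

\begin{lemma}
\label{lem-nishimura}
Let $Z$ be a proper $k$-scheme, and let $S$ be a regular local
$k$-algebra with residue field $l$. If $Z(\Frac S)\neq\varnothing$,
then $Z(l)\neq\varnothing$.
\end{lemma}

\begin{proof}
There is nothing to prove if $\dim S=0$. Otherwise, let $x$ be a member
of a regular system of parameters. The valuative criterion of
properness for $S_{(x)}$ gives a point of $Z$ over $\Frac(S/x)$, and
we conclude by induction on $\dim S$.
\end{proof}

In particular, birational smooth projective varieties have points over
the same extensions of $k$.

\begin{definition}
For a variety $X$, possibly singular, $\delta(X)$ denotes the least
degree of a closed point on a smooth projective variety birational to
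$X$.
\end{definition}

By Lemma~\ref{lem-nishimura}, we have $\delta(X)\leq\deg P$ for every
\emph{smooth} closed point $P\in X$. For a finite extension $l/k$ we
have
\begin{equation}
\label{eq-extension}
 \delta(X)\leq[l:k]\,\delta(X_l).
\end{equation}
For a projective variety $X$, an $l$-point of $\Sym^eX$ is the same as
an effective zero-cycle of degree $e$ on $X_l$.

\begin{lemma}
\label{lem-fibration}
Let $X\to B$ be a dominant morphism of varieties whose generic fiber
$F$ is geometrically integral over $k(B)$. Then
$\delta(X)\leq\delta(B)\,\delta(F)$.
\end{lemma}

\begin{proof}
We may assume that $X$ and $B$ are smooth and projective. Then $F$ is
smooth and projective as well. Put $e=\delta(F)$. A closed point of $F$
of degree $e$ gives a $k(B)$-point of $\Sym^eX$. Choose a closed point
$b\in B$ of degree $\delta(B)$. Lemma~\ref{lem-nishimura}, applied to
$\OO_{B,b}$, gives a $k(b)$-point of $\Sym^eX$. Hence
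$\delta(X_{k(b)})\leq e$, and \eqref{eq-extension} completes the proof.
\end{proof}

\subsection{Vector bundles and Brauer classes}

\begin{lemma}
\label{lem-bundle}
Let $X$ be a projective variety of dimension $n$, and let $\mathcal E$
be a globally generated vector bundle of rank $n$ on $X$ with
$\deg c_n(\mathcal E)>0$. Then $\delta(X)\leq\deg c_n(\mathcal E)$.
\end{lemma}

\begin{proof}
The zero scheme of a general section is finite of length
$\deg c_n(\mathcal E)$ and is disjoint from $\Sing(X)$. Since $k$ is
infinite, such a section exists over $k$.
\end{proof}

We recall some standard facts about Galois descent, see for instance
\cite[Section~3]{KolELW} and \cite{KP1}. Let $X$ be a projective
variety. There is an exact sequence
\[
 0\longrightarrow\Pic(X)\longrightarrow\Pic(\bar X)^{\Gal(\bar k/k)}
 \overset{\alpha}{\longrightarrow}\Br(k).
\]
More generally, let $\mathcal E$ be a vector bundle on $\bar X$ that
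has only scalar endomorphisms and is isomorphic to all its Galois
conjugates. Then $\mathcal E$ comes from a vector bundle on $X$ twisted
by a class $\alpha(\mathcal E)\in\Br(k)$, and it descends to $X$ if
this class vanishes. Taking the determinant and the global sections of
the twisted bundle gives
\begin{equation}
\label{eq-brauer}
 \rk(\mathcal E)\,\alpha(\mathcal E)=\alpha(\det\mathcal E),
 \qquad
 \ind\alpha(\mathcal E)\mid h^0(\bar X,\mathcal E).
\end{equation}
Here $\ind\alpha$ is the Schur index of $\alpha$. It is a multiple of
the order of $\alpha$ and has the same prime factors, and $\alpha$ is
split by an extension of degree $\ind\alpha$.

\begin{corollary}
\label{cor-orbit}
Let $X$ be a projective variety of dimension $n$. Let $L_1,\ldots,L_n$
be distinct globally generated classes in $\Pic(\bar X)$ that are
permuted by the Galois group, and assume that $L_1\cdots L_n>0$. Let
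$k_i$ be the fixed field of the stabilizer of $L_i$. If each $L_i$
descends to $X_{k_i}$, then $\delta(X)\leq L_1\cdots L_n$.
\end{corollary}

\begin{proof}
Choose one $L_i$ in each orbit and push it forward along
$X_{k_i}\to X$. The sum of these bundles becomes
$L_1\oplus\cdots\oplus L_n$ on $\bar X$. Apply Lemma~\ref{lem-bundle}.
\end{proof}

\subsection{Terminal points}

The second assertion of the next lemma is a case of a known property
of quotients of smooth varieties, see \cite[Section~2]{KolELW}.

\begin{lemma}
\label{lem-terminal}
Let $X$ be a terminal threefold and let $P\in X$ be a closed point.
Then
\[
 \delta(X)\leq2\deg P.
\]
If the points of $\bar X$ over $P$ are cyclic quotient singularities,
then $\delta(X)\leq\deg P$.
\end{lemma}

\begin{proof}
By \eqref{eq-extension}, we may assume that $P$ is a $k$-point. Let $r$
be the Cartier index of $K_X$ at $P$. After shrinking $X$, choose a
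trivialization of $\OO_X(rK_X)$ over $k$. It defines the index-one
cover
\[
 X^\sharp=\Spec_X\bigoplus_{i=0}^{r-1}\OO_X(-iK_X)\longrightarrow X.
\]
There is only one geometric point $P^\sharp$ over $P$, so $P^\sharp$ is
a $k$-point. Let $A$ be its complete local ring. This is a normal
domain, and $k(X)\subset\Frac A$. Thus a smooth projective model
$\widetilde X$ of $X$ has a point over $\Frac A$.

By \cite[Section~3]{Reid}, the point $P^\sharp$ is either smooth or a
hypersurface singularity of multiplicity two. It is smooth if $P$ is
geometrically a cyclic quotient singularity. When $P^\sharp$ is smooth,
Lemma~\ref{lem-nishimura} gives $\widetilde X(k)\neq\varnothing$.

Otherwise, $A\simeq k[[x_0,x_1,x_2,x_3]]/(f)$, where $f$ has order two.
After a linear change of coordinates over $k$, the monomial $x_0^2$
appears in $f$. By the Weierstrass preparation theorem, $A$ is free of
rank two over $S=k[[x_1,x_2,x_3]]$. Hence $\Sym^2\widetilde X$ has a
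point over $\Frac S$. By Lemma~\ref{lem-nishimura} it has a $k$-point,
and so $\delta(X)\leq2$.
\end{proof}

The factor two cannot be omitted, as the cone over a quadric surface
without rational points shows.

\subsection{Reduction to Fano threefolds}

We include a proof of the classical bounds in dimensions one and two.

\begin{lemma}
\label{lem-surfaces}
A rationally connected curve has $\delta\leq2$, and a rationally
connected surface has $\delta\leq6$.
\end{lemma}

\begin{proof}
The curve is birational to a conic. The surface is birational to a
conic bundle over a conic, or to a del Pezzo surface $S$ with
$\rho(S)=1$. For a conic bundle, Lemma~\ref{lem-fibration} gives
$\delta\leq4$.

Put $d=K_S^2$. If $d=1$, the base point of $|-K_S|$ is rational. If
$2\leq d\leq6$, Lemma~\ref{lem-bundle} applied to
$\OO_S(-K_S)^{\oplus2}$ gives $\delta(S)\leq d$. If $d\geq7$, the
condition $\rho(S)=1$ forces $\bar S$ to be $\PP^1\times\PP^1$ or
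$\PP^2$. In the first case, the classes $\OO(2,0)$ and $\OO(0,2)$
satisfy the assumptions of Corollary~\ref{cor-orbit} by
\eqref{eq-brauer}, so $\delta(S)\leq4$. In the second case, $S$ becomes
isomorphic to $\PP^2$ over an extension of degree at most three.
\end{proof}

We say that a Fano threefold $X$ over $k$ is \emph{minimal} if it is
terminal, every Weil divisor on $X$ is $\Q$-Cartier, and $\rho(X)=1$.
In that case the Galois invariants of both $\Pic(\bar X)$ and
$\Cl(\bar X)$ have rank one.

\begin{proposition}
\label{prop-mmp}
Let $X$ be a rationally connected threefold. Then $\delta(X)\leq12$, or
$X$ is birational to a minimal Fano threefold.
\end{proposition}

\begin{proof}
The minimal model program over $k$ produces a Mori fiber space $X'\to B$
birational to $X$, see \cite{ProkhorovMMP}. If $B$ is a point, then
$X'$ is a minimal Fano threefold. Otherwise, $B$ and the generic fiber
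are a rationally connected curve and a rationally connected surface, in
some order. Lemmas~\ref{lem-fibration} and~\ref{lem-surfaces} then give
$\delta(X)\leq2\cdot6$.
\end{proof}

\section{The Gorenstein case}
\label{sec-gorenstein}

\subsection{Small anticanonical degree}

\begin{proposition}
\label{prop-small}
Let $X$ be a terminal Gorenstein Fano threefold with $(-K_X)^3\leq16$.
Then $\delta(X)\leq16$.
\end{proposition}

\begin{proof}
If $|-K_X|$ has no base points, apply Lemma~\ref{lem-bundle} to
$\OO_X(-K_X)^{\oplus3}$. Otherwise, by \cite[Theorem~0.5]{Shin}, its
base locus on $\bar X$ is one point or a smooth rational curve. The
base locus is defined over $k$, so it contains a closed point of degree
at most two. Lemma~\ref{lem-terminal} gives $\delta(X)\leq4$.
\end{proof}

\subsection{Smooth Fano threefolds}

The following list combines the classification of Fano threefolds of
Picard number one \cite[Section~12.2]{IP} with
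\cite[Theorem~1.2 and Section~2]{ProkhorovII}.

\begin{theorem}
\label{thm-list}
Let $V$ be a smooth Fano threefold over a field of characteristic zero
with $\rho(V)=1$ and $(-K_V)^3>16$. Then $\bar V$ is one of the
following:
\begin{enumerate}
\item $\PP^3$;
\item a quadric in $\PP^4$;
\item a del Pezzo threefold of degree $d\in\{3,4,5\}$;
\item a prime Fano threefold of genus $10$;
\item a prime Fano threefold of genus $12$;
\item the blow-up of $\PP^3$ along a curve of degree six and genus
three, or the blow-up of a smooth quadric along a rational quartic
curve;
\item a divisor $W\subset\PP^2\times\PP^2$ of bidegree $(1,1)$;
\item $(\PP^1)^3$;
\item an intersection of divisors of tridegrees $(0,1,1)$, $(1,0,1)$
and $(1,1,0)$ in $(\PP^2)^3$;
\item a divisor of multidegree $(1,1,1,1)$ in $(\PP^1)^4$.
\end{enumerate}
In case {\rm(9)} one has $\rho(\bar V)=3$, and each of the three
projections to $\PP^2\times\PP^2$ is the blow-up of a smooth curve on a
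copy of $W$. Case {\rm(10)} is the only one with $\rho(\bar V)=4$.
\end{theorem}

\begin{proposition}
\label{prop-smooth}
In cases {\rm(1)--(9)} of Theorem~\ref{thm-list}, one has
$\delta(V)\leq8$.
\end{proposition}

\begin{proof}
We use \eqref{eq-extension}, \eqref{eq-brauer} and the equality
$\alpha(K_V)=0$ without further comment. In the first three cases, $H$
is the ample generator of $\Pic(\bar V)$, which is very ample. Over any
field that splits $\alpha(H)$, Lemma~\ref{lem-bundle} gives a point of
degree at most $H^3$.

\emph{Case} (1). Here $h^0(H)=4$ and $H^3=1$, so $\delta(V)\leq4$.

\emph{Case} (2). Since $-K_V=3H$ and $h^0(H)=5$, the class $\alpha(H)$
vanishes. Thus $\delta(V)\leq2$.

\emph{Case} (3). We have $-K_V=2H$, $H^3=d$ and $h^0(H)=d+2$. The Schur
index of $\alpha(H)$ is a power of two dividing $d+2$. It equals one
for $d=3,5$ and is at most two for $d=4$. Thus $\delta(V)\leq8$.

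\emph{Case} (4). Let $\mathcal E$ be the Mukai bundle on $\bar V$. It
is a stable globally generated bundle of rank two with
\[
 c_1(\mathcal E)=-K_V,\qquad
 (-K_V)\cdot c_2(\mathcal E)=6,\qquad
 h^0(\mathcal E)=7,
\]
and it is unique up to isomorphism
\cite[Theorem~B.1.1 and Proposition~B.1.5]{KPS}. Hence
$\alpha(\mathcal E)$ is defined, and it is killed by both $2$ and $7$.
So $\mathcal E$ descends to $V$. Lemma~\ref{lem-bundle} applied to
$\mathcal E\oplus\OO_V(-K_V)$ gives $\delta(V)\leq6$.

\emph{Case} (5). The Hilbert scheme of conics on $\bar V$ is $\PP^2$
\cite[Theorem~1.1.1]{KPS}. Therefore $V$ contains a conic after an
extension of degree at most three. A general hyperplane section of this
conic has length two, and so $\delta(V)\leq6$.

\emph{Case} (6). The variety $\bar V$ has two extremal contractions,
and both are defined over a quadratic extension. Over that extension,
$V$ is birational to a form of $\PP^3$ or of a smooth quadric. Cases
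(1) and (2) give $\delta(V)\leq2\cdot4$.

In the remaining cases, $h_i$ denotes the pull-back of the hyperplane
class from the $i$-th factor.

\emph{Case} (7). Over a quadratic extension, $h_1$ and $h_2$ are Galois
invariant. The Schur indices of $\alpha(h_1)$ and $\alpha(h_2)$ divide
three. Since $-K_V=2h_1+2h_2$, we get $\alpha(h_2)=-\alpha(h_1)$. So
both line bundles descend after a further extension of degree at most
three. As $h_1^2h_2=1$, Lemma~\ref{lem-bundle} gives $\delta(V)\leq6$.

\emph{Case} (8). The Galois group permutes $h_1,h_2,h_3$, and
$h^0(h_i)=2$. Corollary~\ref{cor-orbit} applies to $2h_1,2h_2,2h_3$
and gives $\delta(V)\leq8$.

\emph{Case} (9). Let $\pi_i\colon\bar V\to W$ be the projection that
forgets the $i$-th factor, and let $D_i$ be its exceptional divisor. A
curve contracted by $\pi_i$ has positive degree with respect to $h_i$
and degree zero with respect to the other two classes. Hence
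$h_1,h_2,h_3$ span the three extremal rays of the nef cone. Their sum
is $-K_V$, so the Galois group permutes them.

Let $k_1$ be the fixed field of the stabilizer of $h_1$. The divisor
$D_1$ is defined over $k_1$. The blow-up formula
$-K_V=2h_2+2h_3-D_1$ gives $2h_1=-K_V-D_1$, whence $2\alpha(h_1)=0$ in
$\Br(k_1)$. The first projection to $\PP^2$ is the composition of
$\pi_2$ with a $\PP^1$-bundle, so $h^0(h_1)=3$. It follows that
$\alpha(h_1)=0$. The same argument applies to $h_2$ and $h_3$. By
Corollary~\ref{cor-orbit},
\[
 \delta(V)\leq h_1h_2h_3(h_2+h_3)(h_1+h_3)(h_1+h_2)=2,
\]
where the product is computed on $(\PP^2)^3$.
\end{proof}

\subsection{Smoothings over the ground field}

\begin{lemma}
\label{lem-smoothing}
Let $X$ be a Gorenstein minimal Fano threefold over $k$. Then $X$ is
the special fiber of a flat projective scheme $\mathcal X$ over
$k[[t]]$ whose generic fiber $V$ is a smooth Fano threefold over
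$k((t))$ with
\[
 (-K_V)^3=(-K_X)^3,\qquad\rho(\bar V)=\rho(\bar X),\qquad\rho(V)=1.
\]
Moreover, $\delta(X)\leq2\delta(V)$.
\end{lemma}

\begin{proof}
A complex terminal Gorenstein Fano threefold satisfies
$\operatorname{Ext}^2(\Omega_X,\OO_X)=0$ and deforms to a smooth Fano
threefold \cite[Proposition~3 and Theorem~11]{Namikawa}. The smoothing
has the same Picard number \cite[Theorem~1.4]{JR}. We may use these
results for $X$, since it is defined over a finitely generated field,
which embeds into $\C$.

Embed $X$ into $\PP^N$ by a multiple of $-K_X$. Kawamata--Viehweg
vanishing gives $H^1(X,\OO_X(1))=0$ and $H^i(X,\OO_X)=0$ for $i>0$. By
the Euler sequence, $H^1(X,T_{\PP^N}|_X)=0$. The variety $X$ is a local
complete intersection, and its conormal sequence now shows that $H^1$
of the normal bundle vanishes. So the Hilbert scheme is smooth at the
$k$-point $[X]$.

Let $U$ be a smooth connected open neighborhood of $[X]$ that
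parametrizes Gorenstein Fano threefolds. It has a $k$-point, so it is
geometrically irreducible. The smooth members form an open subset
$U^\circ\subset U$. It is nonempty, because the pluri-anticanonical
embedding extends to a smoothing. The geometric Picard number of a
smooth Fano threefold is its second Betti number. It is therefore
constant on $U^\circ$, and it equals $\rho(\bar X)$. Choose a morphism
$\Spec k[[t]]\to U$ that sends the closed point to $[X]$ and the
generic point into $U^\circ$. Let $\mathcal X$ be the pull-back of the
universal family. The first two equalities follow.

For every finite extension $l/k$, the restriction
$\Pic(\mathcal X\otimes_kl)\to\Pic(X_l)$ is bijective, because
$H^1(X,\OO_X)=H^2(X,\OO_X)=0$. We obtain a homomorphism
$\Pic(\bar X)\to\Pic(\bar V)$ that respects the Galois actions and the
intersection numbers. By the Hodge index theorem it is injective after
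tensoring with $\Q$. The ranks agree, so it is an isomorphism over
$\Q$. Hence $\rho(V)=\rho(X)=1$.

Finally, the closure in $\mathcal X$ of a closed point of $V$ of degree
$\delta(V)$ is finite and flat of that degree over $k[[t]]$. So $X$ has
a closed point of degree at most $\delta(V)$, and
Lemma~\ref{lem-terminal} gives the last assertion.
\end{proof}

\begin{corollary}
\label{cor-large}
Let $X$ be a Gorenstein minimal Fano threefold with $(-K_X)^3>16$ and
$\rho(\bar X)\neq4$. Then $\delta(X)\leq16$.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem-smoothing} with Proposition~\ref{prop-smooth}
over the field $k((t))$.
\end{proof}

\subsection{Geometric Picard number four}

The following description is essentially contained in
\cite[Section~6]{ProkhorovII}. See \cite{KP2} for the smooth case over
a non-closed field.

\begin{lemma}
\label{lem-model}
Let $X$ be a Gorenstein minimal Fano threefold with $\rho(\bar X)=4$.
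Then $X$ is a divisor of multidegree $(1,1,1,1)$ in a $k$-form $Z$ of
$(\PP^1)^4$.
\end{lemma}

\begin{proof}
By \cite[Theorems~1.2 and~6.1, Propositions~6.3 and~6.4]{ProkhorovII},
the Picard group of $\bar X$, together with its intersection form,
canonical class and nef cone, is that of a smooth divisor of
multidegree $(1,1,1,1)$ in $(\PP^1)^4$. So the nef cone is spanned by
classes $h_1,\ldots,h_4\in\Pic(\bar X)$ such that
\[
 -K_X=h_1+\cdots+h_4,\qquad h_i^2\equiv0,\qquad h_ih_jh_l=1
\]
for distinct $i,j,l$. The Galois group permutes these classes, and it
does so transitively because $\rho(X)=1$.

By the basepoint-free theorem, $h_i$ is the pull-back of an ample class
under a contraction of $\bar X$ onto a smooth curve. This curve is
$\PP^1$, and the class has degree one since $h_ih_jh_l=1$. The four
contractions define a morphism $\varphi\colon\bar X\to(\PP^1)^4$. It is
finite because $-K_X$ is ample. The intersection numbers show that it
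is birational onto a divisor $X'$ of multidegree $(1,1,1,1)$. By
adjunction, $\varphi^*\omega_{X'}\simeq\omega_{\bar X}$, so the
conductor divisor is zero. Thus the hypersurface $X'$ is normal, and
$\varphi$ is an embedding.

The first contraction descends to a morphism $X_E\to C$, where $E$ is
the quartic field fixed by the stabilizer of $h_1$ and $C$ is a conic
over $E$. The induced morphism from $X$ to the Weil restriction
$Z=R_{E/k}C$ becomes $\varphi$ over $\bar k$.
\end{proof}

The four projections of a general divisor of multidegree $(1,1,1,1)$ to
$\PP^1$ have four singular fibers each. They are given by the binary
quartics classically attached to a $2\times2\times2\times2$ array, see
\cite{BH}. We use the singular points of these fibers.

\begin{proposition}
\label{prop-four}
Let $X$ be a Gorenstein minimal Fano threefold with $\rho(\bar X)=4$.
Then $\delta(X)\leq16$.
\end{proposition}

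\begin{proof}
Take $X\subset Z$ as in Lemma~\ref{lem-model}. The line bundle
$L=\OO_Z(X)$ is very ample. Let $p_i\colon\bar Z\to\PP^1$ be the
projections, let $h_i$ be the classes of their fibers, and put
$H=h_1+\cdots+h_4$. Let $J_i$ be the bundle of first jets of $L$ along
the fibers of $p_i$. It has rank four and fits into an exact sequence
\[
 0\longrightarrow\bigoplus_{j\neq i}\OO(H-2h_j)\longrightarrow J_i
 \longrightarrow\OO(H)\longrightarrow0.
\]
Therefore
\[
 \deg c_4(J_i)=H\prod_{j\neq i}(H-2h_j)=24-36+24-8=4.
\]

For a section $s$ of $L$, let $\Sigma_i(s)$ be the zero scheme of its
jet in $J_i$. This scheme is contained in the divisor $\{s=0\}$. The
jets of global sections generate $J_i$, since $L$ is very ample. So the
sections for which all four schemes $\Sigma_i(s)$ are finite form a
dense open cone $\Omega$ in the affine space $H^0(Z,L)$, and $\Omega$
is defined over $k$. Let $K\supset k$ be a field and let
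$s\in\Omega(K)$. Each $\Sigma_i(s)$ has length four, and
$\Gal(\bar K/K)$ permutes these schemes. Their sum is an effective
zero-cycle of degree $16$ on $\{s=0\}$ defined over $K$.

Let $s_0$ be an equation of $X$. Choose $s_1\in\Omega(k)$ that does not
vanish at any point of the finite set $\Sing(X)$. Put $K=k((t))$. Since
$\Omega$ is an open cone containing $s_1$, we have
$s_0+ts_1\in\Omega(K)$. Thus the divisor $\{s_0+ts_1=0\}$ has a point
over an extension $K'/K$ of degree at most $16$. Write $[K':K]=ef$,
where $e$ is the ramification index and $f$ is the residue degree. Let
$R$ be the valuation ring of $K'$. The point extends to a morphism
$\Spec R\to Z$ along which $s_0+ts_1$ vanishes. The image of the closed
point is a closed point $P\in X$ with $\deg P\leq f$.

If $X$ is smooth at $P$, then $\delta(X)\leq f\leq16$. If $X$ is
singular at $P$, then $s_0/s_1$ lies in the square of the maximal ideal
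of $\OO_{Z,P}$. Its image in $R$ is $-t$, and so $e\geq2$. By
Lemma~\ref{lem-terminal},
\[
 \delta(X)\leq2f\leq ef\leq16.\qedhere
\]
\end{proof}

\section{The non-Gorenstein case}
\label{sec-nongorenstein}

Let $X$ be a terminal Fano threefold. To each non-Gorenstein point of
$\bar X$ one attaches its \emph{basket}, a nonempty finite collection
of cyclic quotient singularities $Q$ of indices $r_Q\geq2$. The basket
consists of a single element only if the point is itself a cyclic
quotient singularity \cite[(6.4)]{Reid}. Let $B$ be the union of the
baskets of all these points, counted with multiplicities. Since
$\chi(X,\OO_X)=1$, the singular Riemann--Roch theorem
\cite[Section~10]{Reid} gives
\[
 \sum_{Q\in B}\Bigl(r_Q-\frac1{r_Q}\Bigr)=24-(-K_X)\cdot c_2(X).
\]
For every terminal Fano threefold one has $(-K_X)\cdot c_2(X)\geq0$
\cite[Theorem~1.2]{KMMT}. Each summand on the left is at least $3/2$,
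and hence
\begin{equation}
\label{eq-basket}
 |B|\leq16.
\end{equation}

\begin{proposition}
\label{prop-nongorenstein}
Let $X$ be a terminal Fano threefold that is not Gorenstein. Then
$\delta(X)\leq|B|\leq16$.
\end{proposition}

\begin{proof}
Choose a non-Gorenstein closed point $P\in X$. There are $\deg P$
points of $\bar X$ over $P$, and they are Galois conjugate. If they are
cyclic quotient singularities, Lemma~\ref{lem-terminal} gives
$\delta(X)\leq\deg P\leq|B|$. If they are not, each of them contributes
at least two elements to $B$, and the same lemma gives
$\delta(X)\leq2\deg P\leq|B|$. It remains to apply \eqref{eq-basket}.
\end{proof}

\section{Threefolds of prescribed index}
\label{sec-examples}

\begin{lemma}
\label{lem-conic}
Let $S$ be a smooth projective variety over $k$. Put $K=k((u))((v))$,
and let $C\subset\PP^2_K$ be the conic $x^2=uy^2+vz^2$. Then
$\ind(S_K\times C)=2\ind(S)$.
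\end{lemma}

\begin{proof}
Products of zero-cycles show that $\ind(S_K\times C)$ divides
$2\ind(S)$. Conversely, suppose that $S_K\times C$ has a point over a
finite extension $K'/K$. The field $K$ has a henselian valuation with
value group $\Z^2$ and residue field $k$. Let $\Gamma$ and $l$ be the
value group and the residue field of its extension to $K'$. The residue
characteristic is zero, so
\[
 [K':K]=[\Gamma:\Z^2]\cdot[l:k].
\]
Since $S$ is proper, it has an $l$-point, and $\ind(S)$ divides
$[l:k]$. If $[\Gamma:\Z^2]$ were odd, the values of $1,u,v$ would be
distinct in $\Gamma/2\Gamma$. The nonzero terms among $x^2,uy^2,vz^2$
would then have distinct values, and $C$ would have no $K'$-point.
Hence $2\ind(S)$ divides $[K':K]$.
\end{proof}

Del Pezzo surfaces of index six are well known \cite{AB}. For
completeness, we construct one.

\begin{example}
\label{ex-six}
Let $E$ be a totally real cubic number field. Let $C$ be the conic over
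$E$ that has no points at two of the real places and has points at all
other places. Then $Z=R_{E/\Q}C$ is a form of $(\PP^1)^3$. Let $H$ be
the class of tridegree $(1,1,1)$.

The class $\alpha(H)\in\Br(\Q)$ is trivial at every prime $p$, because
$Z(\Q_p)\neq\varnothing$. Over $\R$, the variety $Z$ is the product of
$\PP^1$ and two conics without points, so the local invariant of
$\alpha(H)$ is $\frac12+\frac12=0$ in $\Q/\Z$. Therefore $\alpha(H)=0$,
and $H$ embeds $Z$ into $\PP^7_\Q$. Let $S$ be the generic hyperplane
section of $Z$. It is a del Pezzo surface of degree six over
$\Q(t_1,\ldots,t_7)$.

The universal hyperplane section is a projective bundle over $Z$, and
its tautological class is trivial on $S$. By the projective bundle
formula, every zero-cycle on $S$ is rationally equivalent to the
restriction of a one-cycle $\gamma$ on $Z$. Its degree is
$H\cdot\gamma$. The Galois group permutes the three factors of $\bar Z$
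transitively, so $\gamma$ has tridegree $(e,e,e)$ for some integer $e$,
and $H\cdot\gamma=3e$. This number is also the degree of a zero-cycle
on $Z$, so it is even, because $Z(\R)=\varnothing$. Since $K_S^2=6$, we
conclude that $\ind(S)=6$.
\end{example}

\begin{proposition}
\label{prop-examples}
Each of the numbers $1,2,3,4,6,8,12$ is the index of a smooth
projective geometrically rational threefold over some field of
characteristic zero.
\end{proposition}

\begin{proof}
The plane $\PP^2$, the product of $\PP^1$ with a conic without points,
and a nontrivial Severi--Brauer surface have indices $1,2$ and $3$.
Lemma~\ref{lem-conic}, applied to a conic without points, gives a
product of two conics of index $4$. Example~\ref{ex-six} gives a
surface of index $6$. Multiplying these surfaces by $\PP^1$, we obtain
threefolds of indices $1,2,3,4,6$. Applying Lemma~\ref{lem-conic} to
the last two surfaces, we obtain threefolds of indices $8$ and $12$.
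\end{proof}

\section{Proof of the main results}
\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{thm-degree}]
A proper variety $X$ receives a birational morphism from a smooth
projective variety, so it suffices to show that $\delta(X)\leq16$. By
Proposition~\ref{prop-mmp}, we may assume that $X$ is a minimal Fano
threefold. If $X$ is not Gorenstein, apply
Proposition~\ref{prop-nongorenstein}. If $X$ is Gorenstein, apply
Proposition~\ref{prop-small} when $(-K_X)^3\leq16$,
Proposition~\ref{prop-four} when $\rho(\bar X)=4$, and
Corollary~\ref{cor-large} otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-index}]
The index divides $24$ by Theorem~\ref{thm-todd}, and it is at most
$16$ by Theorem~\ref{thm-degree}. So it belongs to
$\{1,2,3,4,6,8,12\}$. All these values occur by
Proposition~\ref{prop-examples}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-multisection}]
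The generic fiber of $f$ is a proper rationally connected threefold
over $\C(B)$. Take the closure in $X$ of the closed point given by
Theorem~\ref{thm-degree}.
\end{proof}

\end{document}
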